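\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\p{\mathfrak p}
\newcommand\fa{\mathfrak a}
\newcommand\fu{\mathfrak u}
\newcommand\vol{d\mathrm{vol}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Prob{Prob}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Lagrangian cones and the spectrum of a random commuting pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a pair of commuting complex $n\times n$ matrices, drawn from the Gaussian measure on the commuting variety. We show that the empirical distribution of its joint eigenvalues, divided by $\sqrt n$, converges almost surely to the point mass at the origin. This answers a question of McCarthy, and rules out the spherical limit suggested by the Hermitian case. The proof treats the isospectral commuting variety as a Lagrangian cone, and cuts it into cones of rank one, whose moments obey a log-convexity inequality. We also cover four other symmetry types and express the joint density of the eigenvalues as the volume of a conjugacy class.
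\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The commuting variety
\[
C_n:=\{(X,Y)\in\mathfrak{gl}_n(\C)^2\ |\ XY=YX\}
\]
is an irreducible cone of dimension $n^2+n$ \cite{MT}. Its degree and its singularities have been much studied, see e.g.\ \cite{KZJ,Ginzburg,SY,Goyal}. It also carries a natural probability measure, namely its Hausdorff measure multiplied by $\exp(-\tr XX^*-\tr YY^*)$ and normalized. The normalization constant is $\pi^{n^2+n}\deg C_n$, where $\deg C_n=1,3,31,1145,\ldots$ is computed by the Brauer loop model \cite{KZJ}. A point of $C_n$ has $n$ joint eigenvalues $\lambda_1,\ldots,\lambda_n\in\C^2$, the diagonal entries of a simultaneous triangular form.

This ensemble was introduced by McCarthy \cite{McC} as the two-matrix analogue of the Ginibre ensemble \cite{Ginibre}. He also treated $d$-tuples of commuting Hermitian matrices. Their joint eigenvalues form a logarithmic gas in $\R^d$, and after division by $\sqrt n$ they fill a disk if $d=2$ and a sphere if $d\ge4$; see also \cite{Ber,FO,CSW}, and \cite{GMS} for matrices that only nearly commute. For non-Hermitian pairs he obtained an integral formula for the density of the eigenvalues, evaluated it for $n=2$, and asked two questions \cite[Section~1.3, item~4]{McC}. What is the limiting distribution of the $\lambda_i/\sqrt n$? Is it the area measure on a sphere in $\C^2$? The second question is natural because one complex matrix has the same limit as two commuting Hermitian ones. As far as we know, both have remained open.

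In this paper we determine the limit. It is not a sphere: the spectrum is much smaller than the matrices.

\subsection{Results}
Our main result can be stated as follows.
\begin{thm*}
Let $(X,Y)$ be a Gaussian random point of $C_n$. For large $n$, with probability at least $1-n^{-n/2}$,
\[
\frac1n\sum_{i=1}^n|\lambda_i|^2\le 20\sqrt{n\log n}.
\]
Hence the empirical distribution of the $\lambda_i/\sqrt n$ converges almost surely to $\delta_0$.
\end{thm*}
For comparison, $\frac1n(\tr XX^*+\tr YY^*)$ has mean $n+1$. A more precise version is Theorem~\ref{thm:main}, which includes a tail bound and applies as well to the orthogonal and symplectic Lie algebras, and to symmetric and self-dual matrices. The Gaussian weight in \cite{McC} has a factor $1/2$ in the exponent; this only multiplies the matrices by $\sqrt2$.

The proof uses no formula for the density. In Section~\ref{sec:cones} we recall that the Gaussian volume of a cone is its degree, and give a rule for integrating by parts which is valid whatever the singularities.

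Section~\ref{sec:lagr} contains the main argument. It concerns cones that are Lagrangian in a product $W\times\C^{2l}$ of two symplectic spaces, where one should think of $W$ as the space of pairs of matrices and of $\C^{2l}$ as the space of their spectra. We call $l$ the rank. In rank one, let $r$ be the squared norm of the component in $\C^2$. We prove that the sequence $\E r^{2k}/k!$ is log-convex. Since its high terms are controlled by the norm in $W$, this forces $r$ to be of order at most $\sqrt{\dim W}$, whereas the obvious bound is $\dim W$. In higher rank we cut by linear subspaces to obtain cones of rank one, and control their total volume by B\'ezout's inequality.

In Section~\ref{sec:comm} we check that commuting pairs, together with their spectra, form such a cone, and deduce the theorem. We also obtain a short formula for the joint density of the eigenvalues. The conclusion discusses what is left open, which is the exact order of magnitude of the eigenvalues. The appendix contains small examples.

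Two ingredients are borrowed. The use of Gaussian integrals as degrees, or equivariant volumes, is standard, see e.g.\ \cite{MNS}. The linear algebra in Lemma~\ref{lm:metric} is that of the hyperk\"ahler quotient construction \cite{HKLR}.

\subsection{Quaternionic spaces}\label{sec:quat}
Hermitian products are linear in their first argument. By a {\em quaternionic space}\/ we mean a Hermitian vector space with a complex symplectic form $\Omega$ which reads $\sum_i dp_i\wedge dq_i$ in some orthonormal coordinates. Equivalently,
\[
\Omega(u,v)=\langle u,Jv\rangle
\]
for an antiunitary map $J$ with $J^2=-1$. A $J$-stable subspace is again a quaternionic space, and so is its orthogonal complement.

Throughout, $W$ is a quaternionic space of dimension $2N\ge2$, and $F=\C^l\times\C^l$, $l\geq 1$, is the standard one, with form $\Omega_F=\sum_i dx_i\wedge dy_i$. Points of $W\times F$ are written $(z,\lambda)$ with $\lambda=(x,y)$, and we set
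\[
K:=|z|^2,\qquad x\cdot y:=\sum_{i=1}^l x_iy_i.
\]
The group $Sp(l)$ of unitary symplectic transformations of $F$ acts transitively on the unit sphere. We denote by $\iota$ the contraction with the holomorphic Euler vector field of $W\times F$. For instance $\iota\,dx_1=x_1$ and $\iota(dx_1\wedge dy_1)=x_1dy_1-y_1dx_1$.

On a K\"ahler manifold, forms of type $(h,0)$ are normed so that the exterior products of a unitary coframe are orthonormal. We write $\|\cdot\|$ for this pointwise norm, and keep $|\cdot|$ for the norms of $W$ and $F$.

\section{Gaussian measures on cones}\label{sec:cones}

\subsection{Definitions}
\begin{defn}
An irreducible algebraic cone $Z\subset W\times F$ of positive dimension is {\em bounded}\/ if $|\lambda|\le|z|$ at all its points.
\end{defn}
Let $Z$ be a bounded cone of dimension $m$. It meets the kernel of the projection $z$ only at the origin, so $z:Z\to W$ is finite. Its image $z(Z)$ is an irreducible cone of dimension $m$. Over a dense Zariski open subset of $z(Z)$ the map is a covering, and if it has $\delta$ sheets then $\deg Z=\delta\deg z(Z)$.

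Let $Z^\circ$ be the dense Zariski open set on which $Z$ is smooth and $z$ is an immersion. We give $Z^\circ$ the K\"ahler metric {\em pulled back from $W$}; the factor $F$ plays no part in it. Let $\omega$ be its K\"ahler form and $\vol$ its volume element. The {\em Gaussian measure}\/ of $Z$ is the probability measure proportional to $e^{-K}\vol$, and $\E$ is the corresponding expectation. Its image under $z$ is the normalized Hausdorff measure of $z(Z)$ with weight $e^{-K}$.

\subsection{Volume and degree}
\begin{lm}\label{lm:degree}
For a bounded cone $Z$ of dimension $m$,
\[
\int_{Z^\circ}e^{-K}\vol=\pi^m\deg Z,\qquad \E K^h=m(m+1)\cdots(m+h-1)\quad(h\ge1).
\]
\end{lm}
\begin{proof}
By Wirtinger's theorem \cite[Chapter~5]{Mum}, the part of $z(Z)$ where $K\le t$ has volume $\deg z(Z)\,\pi^mt^m/m!$. Multiply by $\delta$ and integrate over $t$.
\end{proof}

\subsection{Integration by parts}
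In the next lemma, forms on $F$ are pulled back to $Z^\circ$ by $\lambda$, and their products are taken in the metric of $Z^\circ$.
\begin{lm}\label{lm:ibp}
Let $Z$ be a bounded cone of dimension $m$, and $1\le h\le m$. Let $\alpha$ be a constant $(h,0)$-form on $F$, and $\beta$ an $(h-1,0)$-form on $F$ whose coefficients are polynomials in $\lambda,\bar\lambda$. Then
\[
\E\langle\partial\beta,\alpha\rangle=\E\langle\beta,\iota\alpha\rangle,
\]
and both expectations converge absolutely.
\end{lm}
\begin{proof}
For $(h,0)$-forms on $Z^\circ$ one has $\gamma\wedge\bar\alpha\wedge\omega^{m-h}=c\,\langle\gamma,\alpha\rangle\,\vol$, with a nonzero constant $c$ depending only on $h$ and $m$. The form
\[
\Theta:=e^{-K}\,\beta\wedge\bar\alpha\wedge\omega^{m-h}
\]
is the restriction of a smooth form of type $(m-1,m)$ on $W\times F$. Therefore, on $Z^\circ$,
\begin{equation}\label{eq:dtheta}
d\Theta=c\,e^{-K}\big(\langle\partial\beta,\alpha\rangle-\langle\partial K\wedge\beta,\alpha\rangle\big)\,\vol.
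\end{equation}
Both terms on the right, as well as $\Theta$, are restrictions of $e^{-K}$ times a form with polynomial coefficients on $W\times F$. On $Z$ we have $K\ge(|z|^2+|\lambda|^2)/2$, and the volume of $Z$ for the metric of $W\times F$ grows polynomially. This gives absolute convergence.

Stokes' theorem holds on any analytic set for compactly supported smooth forms of the ambient space \cite{Lel}. Apply it to $\chi_R\Theta$, where $\chi_R$ is a standard cutoff function at radius $R$ in $W\times F$. The same estimate shows that the term containing $d\chi_R$ tends to zero as $R\to\infty$. So the integral of \eqref{eq:dtheta} vanishes.

Finally, the Euler field is tangent to $Z^\circ$, and its image in $W$ is the vector $z$. Since $\partial K(v)=\langle v,z\rangle$, exterior multiplication by $\partial K$ is adjoint to $\iota$. Thus $\langle\partial K\wedge\beta,\alpha\rangle=\langle\beta,\iota\alpha\rangle$.
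\end{proof}

\section{Lagrangian cones}\label{sec:lagr}

\begin{defn}
A bounded cone $Z\subset W\times F$ is {\em Lagrangian of rank $l$}\/ if $\dim Z=N+l$ and $z^*\Omega=\lambda^*\Omega_F$ on $Z^\circ$.
\end{defn}
This property, and the Gaussian measure, are unchanged if we act on the factor $F$ by an element of $Sp(l)$. The goal of this section is the following estimate.

\begin{thm}\label{thm:cone}
For a bounded Lagrangian cone of rank $l$, and $2\le s\le13(N+1)$,
\[
\Prob\big(|\lambda|^2\ge s\big)\le 6\,s^{l-1}\exp\Big(-\frac{s^2}{180(N+1)}\Big).
\]
\end{thm}

\subsection{The metric in the directions of $F$}
Define the $(l-1,0)$-forms
\[
\alpha_x:=\iota(dx_1\wedge\cdots\wedge dx_l),\qquad \alpha_y:=\iota(dy_1\wedge\cdots\wedge dy_l).
\]
\begin{lm}\label{lm:metric}
Let $Z$ be a bounded Lagrangian cone. At every point of $Z^\circ$:
\begin{enumerate}
\item $\lambda$ is a submersion;
\item $\|dx_1\wedge dy_1\wedge\cdots\wedge dx_l\wedge dy_l\|=1$;
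\item $\|\alpha_x\|\,\|\alpha_y\|\ge|x\cdot y|$.
\end{enumerate}
\end{lm}
\begin{proof}
View the tangent space $T$ as a subspace of $W$, and let $V\subset T$ be the kernel of $d\lambda$. Then $\dim V\ge N-l$. Since $\Omega|_T=\lambda^*\Omega_F$, the space $V$ is contained in the $\Omega$-orthogonal of $T$. The latter is $J(T^\perp)$, of dimension $N-l$. So the two are equal, and $d\lambda$ is onto, which is (1).

It follows that $JV=T^\perp$. Hence
\[
H:=T\cap V^\perp=(V\oplus JV)^\perp
\]
is $J$-stable, i.e., it is a quaternionic space. The map $d\lambda:H\to F$ is a symplectic isomorphism, and the norm of a form pulled back from $F$ is the norm of its restriction to $H$. Consequently $F^*$ has a Darboux basis which is orthonormal for $\|\cdot\|$. The form in (2) is $\Omega_F^l/l!$, and evaluating it in this basis gives (2).

Let $\{\cdot,\cdot\}$ be the Poisson pairing on $F^*$, so that $\{dx_i,dy_j\}=\delta_{ij}$, and extend it to $\bigwedge^{l-1}F^*$ by determinants. Its matrix in a Darboux basis is unitary, and so are the exterior powers of that matrix. Using the basis above, we get $|\{\alpha,\beta\}|\le\|\alpha\|\|\beta\|$ for all $\alpha,\beta\in\bigwedge^{l-1}F^*$. Now
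\[
\alpha_x=\sum_i(-1)^{i-1}x_i\,dx_1\wedge\cdots\widehat{dx_i}\cdots\wedge dx_l,
\]
and similarly for $\alpha_y$, so that $\{\alpha_x,\alpha_y\}=x\cdot y$. This gives (3).
\end{proof}

\subsection{Rank one}
Here $l=1$. We call the coordinates of $F$ $p$ and $q$, and write
\[
r:=|p|^2+|q|^2,\qquad M_h:=\E r^h.
\]
\begin{prop}\label{prop:rankone}
For a bounded Lagrangian cone of rank one, the sequence $(M_{2k}/k!)_{k\ge0}$ is log-convex. Moreover
\begin{equation}\label{eq:rankone}
M_{2k}\le k!\,\big(4e(N+1)\big)^k,\qquad 0\le k\le N+1.
\end{equation}
\end{prop}
\begin{proof}
Consider the two $(1,0)$-forms
\[
\sigma:=p\,dq-q\,dp,\qquad \partial r=\bar p\,dp+\bar q\,dq,
\]
and put $a:=\|\sigma\|^2$, $b:=\|\partial r\|^2$. We have $\partial r\wedge\sigma=r\,dp\wedge dq$, and $\|dp\wedge dq\|=1$ by Lemma~\ref{lm:metric}. Therefore
\begin{equation}\label{eq:ab}
ab\ge r^2.
\end{equation}
Expanding the squares also gives
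\begin{equation}\label{eq:trace}
a+b=r\,\big(\|dp\|^2+\|dq\|^2\big).
\end{equation}

Fix an integer $h\ge0$. We first apply Lemma~\ref{lm:ibp} with $\alpha=dp\wedge dq$ and $\beta=r^h\sigma$. Here $\iota\alpha=\sigma$ and $\partial\beta=(h+2)\,r^h\,dp\wedge dq$, so that
\begin{equation}\label{eq:first}
\E(r^ha)=(h+2)\,M_h.
\end{equation}
Next we apply it with $(\alpha,\beta)=(dp,r^{h+1}p)$ and with $(\alpha,\beta)=(dq,r^{h+1}q)$, and add the results:
\[
\E\Big[(h+1)\,r^hb+r^{h+1}\big(\|dp\|^2+\|dq\|^2\big)\Big]=M_{h+2}.
\]
By \eqref{eq:trace}, the left hand side equals $(h+2)\,\E(r^hb)+\E(r^ha)$. Hence
\begin{equation}\label{eq:second}
\E(r^hb)\le\frac{M_{h+2}}{h+2}.
\end{equation}

Let $k\ge1$. By \eqref{eq:ab}, $r^{2k}\le(r^{2k-2}a)^{1/2}(r^{2k}b)^{1/2}$. The Cauchy--Schwarz inequality, followed by \eqref{eq:first} and \eqref{eq:second}, gives
\[
M_{2k}^2\le\E(r^{2k-2}a)\;\E(r^{2k}b)\le\frac{k}{k+1}\,M_{2k-2}\,M_{2k+2}.
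\]
This says that the positive numbers $u_k:=M_{2k}/k!$ satisfy $u_k^2\le u_{k-1}u_{k+1}$.

Since $u_0=1$, the sequence $u_k^{1/k}$ is nondecreasing. Put $m=N+1=\dim Z$. From $r\le K$ and Lemma~\ref{lm:degree},
\[
M_{2m}\le m(m+1)\cdots(3m-1)\le(2m)^{2m}.
\]
As $m!\ge(m/e)^m$, we obtain $u_k^{1/k}\le u_m^{1/m}\le4em$ for $1\le k\le m$.
\end{proof}
\begin{remark}
The order of magnitude in \eqref{eq:rankone} is attained, see Appendix~\ref{app:segre}.
\end{remark}

\subsection{Arbitrary rank}
Let $Z$ be a bounded Lagrangian cone of rank $l$. For $0\le k\le N+1$ set
\[
B_k:=\frac{k!\,\big(4e(N+1)\big)^k}{(l-1)!}.
\]
The reduction to rank one has two steps:
\begin{itemize}
\item Cut $Z$ by fixing the direction of $y$. This bounds the moments of $|y|$, but with a Jacobian as an extra weight.
\item Remove the Jacobian by pairing $y$ with $x$, and average over $Sp(l)$.
\end{itemize}

\subsubsection{Cutting}
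\begin{lm}\label{lm:cut}
For $0\le k\le N+1$,
\[
\E\big[\,|y|^{4k-2l}\,\|\alpha_y\|^2\,\big]\le B_k,\qquad
\E\big[\,|x|^{4k-2l}\,\|\alpha_x\|^2\,\big]\le B_k.
\]
\end{lm}
\begin{proof}
The map $(x,y)\mapsto(-y,x)$ belongs to $Sp(l)$, so it is enough to prove the first inequality. By Lemma~\ref{lm:metric}(1), the set $Z':=Z^\circ\cap\{y\ne0\}$ has full measure, and $[y]:Z'\to\PP^{l-1}$ is a submersion. Let $Z'_\theta$ be its fiber over the line spanned by a unit vector $\theta\in\C^l$.

The fiber is smooth, and is empty or of pure dimension $N+1$. Let $Y$ be an irreducible component of its closure. Then $Y$ is an irreducible component of the linear section $Z\cap\{y\in\C\theta\}$, and is a bounded cone. On $Y$, put
\[
p:=\theta\cdot x,\qquad q:=\bar\theta\cdot y,
\]
so that $y=q\theta$. Then
\[
\sum_i dx_i\wedge dy_i=dp\wedge dq,\qquad |q|=|y|,\qquad |p|^2+|q|^2\le|\lambda|^2\le K.
\]
The map $(z,p,q):Y\to W\times\C^2$ is finite because $z$ is. By the relations above, its image is a bounded Lagrangian cone of rank one. The map is generically a covering and a local isometry, so it carries the Gaussian measure of $Y$ to that of the image. Since $|y|^{4k}\le(|p|^2+|q|^2)^{2k}$, Proposition~\ref{prop:rankone} and Lemma~\ref{lm:degree} give
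\[
\int_{Y^\circ}|y|^{4k}e^{-K}\vol\le\pi^{N+1}\deg Y\cdot k!\,\big(4e(N+1)\big)^k.
\]
By B\'ezout's inequality \cite[Example~8.3.6]{Ful}, the degrees of the irreducible components of any linear section of $Z$ add up to at most $\deg Z$. Thus, for every $\theta$,
\begin{equation}\label{eq:fiber}
\int_{Z'_\theta}|y|^{4k}e^{-K}\vol\le\pi^{N+1}\deg Z\cdot k!\,\big(4e(N+1)\big)^k.
\end{equation}

Give $\PP^{l-1}$ its Fubini--Study metric as a quotient of the unit sphere. Its volume is $\pi^{l-1}/(l-1)!$. A unit form of type $(l-1,0)$ pulls back, up to a phase, to $\alpha_y/|y|^l$; by unitary invariance it suffices to check this at $y=(t,0,\ldots,0)$, where both are $dy_2\wedge\cdots\wedge dy_l/t^{l-1}$. So the Jacobian of $[y]$ is $\|\alpha_y\|^2/|y|^{2l}$. Integrating \eqref{eq:fiber} over $\PP^{l-1}$ by the coarea formula, we find
\[
\int_{Z'}|y|^{4k-2l}\,\|\alpha_y\|^2\,e^{-K}\vol\le\pi^{N+l}\deg Z\cdot B_k.
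\]
It remains to divide by the total mass, which is $\pi^{N+l}\deg Z$.
\end{proof}

\subsubsection{Averaging}
\begin{lm}\label{lm:moments}
Let $k$ be an integer with $(l+1)/2\le k\le N+1$, and let $j:=2k-l+1$. Then
\[
\E|\lambda|^{2j}\le2\,k!\,\big(24e(N+1)\big)^k.
\]
\end{lm}
\begin{proof}
Define $f(x,y):=(|x||y|)^{j-1}\,|x\cdot y|$. By Lemma~\ref{lm:metric}(3),
\[
f(\lambda)\le\big(|x|^{2k-l}\|\alpha_x\|\big)\big(|y|^{2k-l}\|\alpha_y\|\big).
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lm:cut} give $\E f(\lambda)\le B_k$. The same argument applies after acting on $F$ by any $g\in Sp(l)$, so $\E f(g\lambda)\le B_k$ for all such $g$.

We average over $g$. Since $f$ is homogeneous of degree $2j$, the result is $c\,\E|\lambda|^{2j}\le B_k$, where $c$ is the mean of $f$ on the unit sphere of $F$. For a uniform point of this sphere, $t=|x|^2$ has the beta distribution with parameters $(l,l)$. The vectors $x/|x|$ and $y/|y|$ are uniform, and independent of each other and of $t$. Writing $\kappa=|x\cdot y|/(|x||y|)\in[0,1]$, we have $f=(t(1-t))^{j/2}\kappa$. The mean of $t(1-t)$ is $l/(4l+2)\ge1/6$, and the mean of $\kappa$ is at least that of $\kappa^2$, which is $1/l$. As $j\ge2$, Jensen's inequality gives $c\ge6^{-j/2}/l$.

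We conclude by using $j\le2k$ and $l/(l-1)!\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $k$ be the integer part of $s^2/(180(N+1))$. The assumption on $s$ implies $k\le N+1$. We claim that
\begin{equation}\label{eq:tail}
\Prob\big(|\lambda|^2\ge s\big)\le2\,s^{l-1}e^{-k}.
\end{equation}
If $2k\le l$, the right hand side is at least $2^le^{-l/2}>1$ and there is nothing to prove. Otherwise Lemma~\ref{lm:moments} applies. With Markov's inequality and $k!\le k^k$, it bounds the probability by
\[
2\,s^{l-1}\Big(\frac{24e(N+1)k}{s^2}\Big)^k\le2\,s^{l-1}\Big(\frac{24e}{180}\Big)^k.
\]
Since $24e^2<180$, this proves \eqref{eq:tail}. The theorem follows because $k>s^2/(180(N+1))-1$ and $2e<6$.
\end{proof}

\section{From Lagrangian cones to commuting matrices}\label{sec:comm}

\subsection{The ensembles}
Let $U\subset U(n)$ be a compact connected group with Lie algebra $\fu$, and let $G\subset GL_n(\C)$ be its complexification. Let $\p_\R\neq0$ be a real vector space of Hermitian matrices, stable under conjugation by $U$, such that $[\p_\R,\p_\R]\subset\fu$. Choose a maximal commutative subspace $\fa_\R\subset\p_\R$. Write $\p$ and $\fa$ for the complex spans, and
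\[
N:=\dim\p,\qquad l:=\dim\fa.
\]
We define $C(\p)\subset\p\times\p$ to be the closure of the set of $G$-conjugates of $\fa\times\fa$. A {\em Gaussian commuting pair}\/ in $\p$ is a random point of $C(\p)$ whose law is proportional to the Hausdorff measure with weight $\exp(-\tr XX^*-\tr YY^*)$.

The five classical types are listed below. In the third and fifth, $n$ is even and $X^\dagger$ is the adjoint for the standard symplectic form on $\C^n$. In each type $\p_\R$ is the set of Hermitian matrices in $\p$.
\[
\begin{array}{|l|l|c|c|c|}
\hline
\text{type}&\p&G&N&l\\
\hline
\text{general}&\text{all matrices}&GL_n&n^2&n\\
\text{orthogonal}&X^T=-X&SO_n&n(n-1)/2&\lfloor n/2\rfloor\\
\text{symplectic}&X^\dagger=-X&Sp_n&n(n+1)/2&n/2\\
\text{symmetric}&X^T=X&SO_n&n(n+1)/2&n\\
\text{self-dual}&X^\dagger=X&Sp_n&n(n-1)/2&n/2\\
\hline
\end{array}
\]
In the first three types $\p$ is a reductive Lie algebra, and $C(\p)$ is the set of all commuting pairs in it \cite{MT,Ric}. In particular the general type is McCarthy's ensemble on $C_n$.

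\begin{thm}\label{thm:main}
Let $n\ge2$, and let $\lambda_1,\ldots,\lambda_n\in\C^2$ be the joint eigenvalues of a Gaussian commuting pair of any of the five types. Then, for $2\le s\le n^2$,
\begin{equation}\label{eq:main}
\Prob\Big(\sum_{i=1}^n|\lambda_i|^2\ge s\Big)\le6\,s^{n-1}\exp\Big(-\frac{s^2}{180(n^2+1)}\Big).
\end{equation}
For large $n$, the sum is at most $20\,n^{3/2}\sqrt{\log n}$ with probability at least $1-n^{-n/2}$. For any joint realization of the pairs of different sizes, almost surely,
\[
\frac1n\sum_{i=1}^n\delta_{\lambda_i/\sqrt n}\ \longrightarrow\ \delta_0
\]
weakly and with second moments.
\end{thm}
The proof is completed in Section~\ref{sec:conc}.

\subsection{The isospectral cone}
Take $W=\p\times\p$ with the Hilbert--Schmidt norm and the form
\[
\Omega\big((A,B),(A',B')\big):=\tr(AB'-A'B).
\]
An orthonormal basis of $\p_\R$ shows that $W$ is a quaternionic space. In the same way, an orthonormal basis of $\fa_\R$ identifies $\fa\times\fa$ with $F$. Let $Z(\p)\subset W\times F$ be the closure of the image of
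\[
\Phi:G\times\fa\times\fa\to W\times F,\qquad (g,x,y)\mapsto(gxg^{-1},\,gyg^{-1},\,x,\,y).
\]
It is an irreducible algebraic cone. When $\p$ is a Lie algebra, it is the isospectral commuting variety studied in \cite{Ginzburg}.

\begin{prop}\label{prop:iso}
$Z(\p)$ is a bounded Lagrangian cone of rank $l$. Under its Gaussian measure, $z$ is a Gaussian commuting pair in $\p$, and $|\lambda|^2=\sum_{i=1}^n|\lambda_i|^2$, where the $\lambda_i$ are the joint eigenvalues of $z$.
\end{prop}
\begin{proof}
At a point $(X,Y,x,y)$ of $Z(\p)$ we have
\[
\det(t-\mu X-\nu Y)=\det(t-\mu x-\nu y)\qquad\text{for all }t,\mu,\nu\in\C,
\]
since this holds on the image of $\Phi$. So the commuting pairs $(X,Y)$ and $(x,y)$ have the same joint eigenvalues. The elements of $\fa$ are diagonal in a common orthonormal basis, hence $|\lambda|^2=\sum_i|\lambda_i|^2$. Putting $(X,Y)$ in triangular form by a unitary matrix shows that this sum is at most $|z|^2$. Thus $Z(\p)$ is bounded. Its projection to $W$ is closed, hence equal to $C(\p)$, and the statement on measures follows from Section~\ref{sec:cones}.

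Next we show that $\Phi^*(z^*\Omega-\lambda^*\Omega_F)=0$. By $G$-invariance we may work at $g=1$. There, the tangent vector $(u,\xi,\eta)$ is sent to $(\xi+[u,x],\,\eta+[u,y])\in W$ and to $(\xi,\eta)\in F$. Take a second vector $(u',\xi',\eta')$. Cross terms such as $\tr(\xi[u',y])=\tr(u'[y,\xi])$ vanish, because $\fa$ is commutative. What remains of the difference of the two forms is
\[
\tr\big([u,x][u',y]\big)-\tr\big([u',x][u,y]\big)=\tr\big(u\,(\ad_y\ad_x-\ad_x\ad_y)\,u'\big)=0.
\]
By generic smoothness, $z^*\Omega=\lambda^*\Omega_F$ on the smooth locus of $Z(\p)$. This locus is therefore isotropic in a symplectic space of dimension $2(N+l)$, and $\dim Z(\p)\le N+l$.

For the opposite inequality, take $x\in\fa_\R$ generic. The operators $\ad_\xi$, $\xi\in\fa_\R$, are self-adjoint and commute, so the kernel of $\ad_x$ is their common kernel. By maximality, its intersection with $\p_\R$ is $\fa_\R$. For $w\in\p_\R$ and $u\in\fu$ we have $\tr(w[u,x])=\tr(u[x,w])$ and $[x,w]\in\fu$. Hence the orthogonal complement of $[\fu,x]$ in $\p_\R$ is $\fa_\R$, and $\dim[\fu,x]=N-l$. The differential of $\Phi$ at $(1,x,y)$ then has rank at least $(N-l)+2l$.
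\end{proof}

\subsection{The joint density}
Lemma~\ref{lm:metric} also gives information at fixed $n$. For $\lambda\in(\C^2)^n$, let $O_\lambda\subset C_n$ be the set of conjugates of the diagonal pair with entries $\lambda_1,\ldots,\lambda_n$.
\begin{prop}\label{prop:density}
In the general type, the joint eigenvalues, listed in random order, have the density
\[
\rho(\lambda)=\frac{1}{\pi^{n^2+n}\,n!\,\deg C_n}\int_{O_\lambda}e^{-|z|^2}\vol
\]
with respect to the Lebesgue measure of $(\C^2)^n$. In every type, $\E\sum_i|\lambda_i|^2\ge2l$.
\end{prop}
\begin{proof}
In the general type, the fiber of $Z(\p)$ over a point $\lambda$ with distinct entries is $O_\lambda$. So $Z(\p)\to C_n$ has $n!$ sheets, one for each ordering of the eigenvalues, and $\deg Z(\p)=n!\deg C_n$. By Lemma~\ref{lm:metric}(2), the Jacobian of $\lambda$ is $1$. The formula follows from the coarea formula and Lemma~\ref{lm:degree}.

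For the second statement, let $w$ be one of the $2l$ coordinates of $F$. Lemma~\ref{lm:ibp} with $\alpha=dw$, $\beta=w$ gives $\E|w|^2=\E\|dw\|^2$. By Lemma~\ref{lm:metric}(2) and Hadamard's inequality, the product of the $2l$ numbers $\|dw\|^2$ is at least $1$. Their sum is therefore at least $2l$.
\end{proof}

\subsection{Conclusion}\label{sec:conc}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
In all five types, $l\le n$ and $n(n-1)/2\le N\le n^2$. In particular $n^2\le13(N+1)$, and \eqref{eq:main} follows from Theorem~\ref{thm:cone} and Proposition~\ref{prop:iso}.

Take $s=20\,n^{3/2}\sqrt{\log n}$, which is less than $n^2$ for large $n$. The logarithm of the right hand side of \eqref{eq:main} is then
\[
\Big(\frac32-\frac{20}{9}+o(1)\Big)\,n\log n,
\]
which is eventually less than $-\frac12n\log n$. These probabilities are summable. By the Borel--Cantelli lemma, almost surely, the measure $\frac1n\sum_i\delta_{\lambda_i/\sqrt n}$ has second moment at most $20\sqrt{(\log n)/n}$ for all large $n$. It therefore converges to $\delta_0$.
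\end{proof}

The answer to the first question of \cite{McC} is thus $\delta_0$, and the answer to the second is negative. The conclusion does not depend much on the choice of weight. For fixed $0<\varepsilon\le1$, \eqref{eq:main} bounds the probability that $\sum_i|\lambda_i|^2\ge\varepsilon n^2$ by $\exp(-(\varepsilon^2/180+o(1))n^2)$. So the limit is $\delta_0$ for any ensemble whose density with respect to the Gaussian one is at most $e^{o(n^2)}$.

We have not determined the finer scale on which the spectrum is nontrivial. In the general type, Proposition~\ref{prop:density}, Theorem~\ref{thm:main} and the bound $\sum_i|\lambda_i|^2\le K$ give
\[
2\le\E\,\frac1n\sum_{i=1}^n|\lambda_i|^2\le O\big(\sqrt{n\log n}\big).
\]
Appendix~\ref{app:segre} shows that, apart from the logarithm, the upper bound cannot be improved by using only the dimensions and the Lagrangian property.

\appendix
\section{Small examples}

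\subsection{Matrices of size two}
For $n=2$ and our normalization, the density computed in \cite{McC} is proportional to
\[
e^{-|\lambda_1|^2-|\lambda_2|^2}\big(|\lambda_1-\lambda_2|^2+2\big).
\]
Removing the traces leaves a cone of rank one with $N=3$ and $r=|\lambda_1-\lambda_2|^2/2$. The density of $r$ is $r(1+r)e^{-r}/3$, so that $M_h=(h+1)!\,(h+3)/3$. The sequence of Proposition~\ref{prop:rankone} is
\[
M_{2k}/k!=1,\ 10,\ 140,\ 2520,\ \ldots
\]

\subsection{Matrices of rank one}\label{app:segre}
Let $N\ge2$ and $W=\C^N\times\C^N$, and let $Z$ be the closure of
\[
\{(pu,qu,p,q)\ |\ p,q\in\C,\ u\in\C^N,\ u\cdot u=1\}.
\]
Since $|u|\ge1$ and $u\cdot du=0$, this is a bounded Lagrangian cone of rank one. For $N=3$ it is the cone of the previous example.

Its image in $W$ is the cone over the Segre variety $\PP^1\times\PP^{N-1}$, whose induced metric is the product metric. So the unit vector $v=u/|u|$ is uniform up to a phase, and is independent of $K$. We have $r=K\,|v\cdot v|$, with $\E K^2=(N+1)(N+2)$ and $\E|v\cdot v|^2=2/(N+1)$. Hence
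\[
M_2=2(N+2),
\]
to be compared with the bound $4e(N+1)$ of \eqref{eq:rankone}. Together with the bound on $M_4$ and H\"older's inequality, this shows that $M_1$ is of order $\sqrt N$.

The product of $n$ copies of this cone, each with $N=n$, has rank $n$ and lies over a space $W$ of dimension $2n^2$, like the isospectral cone of $C_n$. For this product, $\E|\lambda|^2$ is of order $n^{3/2}$.

\begin{thebibliography}{HKLR}

\bibitem[Ber]{Ber} D.~Berenstein, \emph{Large $N$ BPS states and emergent quantum gravity}, J. High Energy Phys. 01 (2006), 125.

\bibitem[CSW]{CSW} D.~Chafa\"i, E.~B. Saff and R.~S. Womersley, \emph{Threshold condensation to singular support for a Riesz equilibrium problem}, Anal. Math. Phys. \textbf{13} (2023).

\bibitem[FO]{FO} V.~G. Filev and D.~O'Connor, \emph{On the phase structure of commuting matrix models}, arXiv:1402.2476.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

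\bibitem[Gi]{Ginibre} J.~Ginibre, \emph{Statistical ensembles of complex, quaternion, and real matrices}, J. Math. Phys. \textbf{6} (1965), 440--449.

\bibitem[Gz]{Ginzburg} V.~Ginzburg, \emph{Isospectral commuting variety, the Harish-Chandra $\mathcal D$-module, and principal nilpotent pairs}, Duke Math. J. \textbf{161} (2012), 2023--2111.

\bibitem[Go]{Goyal} P.~Goyal, \emph{The commuting scheme of $\mathfrak g_2$ and a degree formula for commuting schemes}, arXiv:2610.05018.

\bibitem[GMS]{GMS} A.~Guionnet and \'E.~Maurel-Segala, \emph{Matrix models at low temperature}, arXiv:2210.05239.

\bibitem[HKLR]{HKLR} N.~J. Hitchin, A.~Karlhede, U.~Lindstr\"om and M.~Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987), 535--589.

\bibitem[KZJ]{KZJ} A.~Knutson and P.~Zinn-Justin, \emph{A scheme related to the Brauer loop model}, Adv. Math. \textbf{214} (2007), 40--77.

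\bibitem[Lel]{Lel} P.~Lelong, \emph{Int\'egration sur un ensemble analytique complexe}, Bull. Soc. Math. France \textbf{85} (1957), 239--262.

\bibitem[McC]{McC} J.~E. McCarthy, \emph{Random commuting matrices}, arXiv:2305.20029.

\bibitem[MNS]{MNS} G.~Moore, N.~Nekrasov and S.~Shatashvili, \emph{Integrating over Higgs branches}, Comm. Math. Phys. \textbf{209} (2000), 97--121.

\bibitem[MT]{MT} T.~S. Motzkin and O.~Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem[Mum]{Mum} D.~Mumford, \emph{Algebraic geometry I: Complex projective varieties}, Springer, 1976.

\bibitem[Ric]{Ric} R.~W. Richardson, \emph{Commuting varieties of semisimple Lie algebras and algebraic groups}, Compositio Math. \textbf{38} (1979), 311--327.

\bibitem[SY]{SY} J.~Sempliner and X.~Yang, \emph{On the normality of the commuting scheme}, arXiv:2609.27360.

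\end{thebibliography}

\end{document}
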